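\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}
\title{\textbf{A short proof of the first-passage time asymptotics\\ for random walk bridges over moving boundaries}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sloothaak, Wachtel and Zwart on the probability that a random walk bridge with finite variance stays above a moving boundary up to a given time. The proof pairs an $L^1$ approximation for the density of the forward walk with a bound on the density of the reversed walk, and then applies optional stopping. No pointwise local limit theorem for killed random walks is needed. The three regimes of the phase transition near the return point follow from a single formula, which holds under a weaker regularity condition on the boundary. We also correct a sign in the critical regime.
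\end{abstract}

\section{Introduction}
Conditioned random walks are a classical subject in probability. The scaling limit of a walk conditioned to return to zero was found in~\cite{Liggett}, that of a walk conditioned to stay positive in~\cite{Iglehart,Bolthausen}, and the two conditions were treated jointly in~\cite{CC}. Local limit theorems for walks that stay positive were obtained in~\cite{Caravenna,VW,Doney}. For a moving boundary $g_i=o(\sqrt i)$, Denisov, Sakhanenko and Wachtel~\cite{DSW} determined the tail of the first-passage time and the limit law of the surviving walk.

One may ask what becomes of this tail when the walk is required to return to zero at time $n$. Motivated by cascading failure models, Sloothaak, Wachtel and Zwart~\cite{SWZ} found the asymptotic probability that such a bridge stays above the boundary up to a threshold $k$. When $k\sim n$ there is a phase transition, governed by the ratio of $g_k$ and $\sqrt{n-k}$. This is the difficult case: what matters is the position of the walk in a window of width $o(\sqrt k)$ next to the boundary, which the limit law of~\cite{DSW} does not resolve. The proof in~\cite{SWZ}, the only one we know, derives pointwise asymptotics for the density of the killed walk at time $k$. It does so in two ranges separately, starting from Doney's local estimates~\cite[Proposition~18]{Doney}.

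In this paper we show that pointwise asymptotics can be avoided. We cut the bridge at a time $j$ slightly before $k$ and run the second part backwards. The probability in question becomes the integral of a product of two densities. The reversed density is bounded, so the forward density need only be approximated in $L^1$, and this takes a few lines. The approximation is the Rayleigh density, which is nearly linear in the region that the reversed walk reaches. The integral is therefore essentially the mean of a killed random walk, which is given by optional stopping.

Several ingredients come from earlier work. Cutting the path before $k$, freezing the boundary after the cut, and reversing time from the return point are all done in~\cite{SWZ}. Combining an integral conditional limit theorem with the ordinary local limit theorem on a final stretch of the path is the method of Denisov and Wachtel~\cite{DWcones,DWnotes}; see also~\cite{GX}. Linearizing a Brownian quantity near the boundary in order to use a martingale is a step in~\cite{DSW}. The bound on survival probabilities through optional stopping and the Harris inequality is a known argument; see~\cite{DSW} and~\cite[Appendix~A]{OV}. Our contribution is the pairing of $L^1$ and $L^\infty$ estimates described above. It removes the need for a pointwise lower bound on a killed density, and for a conditional limit theorem for the reversed walk.

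Section~\ref{sec:prelim} contains the assumptions and the known results that we use. The theorems are stated in Section~\ref{sec:main}. We treat thresholds away from the return point in Section~\ref{sec:far}, and thresholds near it in Section~\ref{sec:near}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $X_1,X_2,\dots$ be independent and identically distributed, and put $S_0=0$ and $S_i=X_1+\dots+X_i$. For a real sequence $(g_i)_{i\ge1}$, let
\[
\tau_g:=\min\{i\ge1: S_i\le g_i\}.
\]
The bridge has length $n$, and $k=k_n$ is the threshold. Throughout we write
\[
m:=n-k,\qquad s:=\sqrt m+|g_k|.
\]
We let $Z$ be a standard normal variable, with density $\phi$, and $R$ an independent Rayleigh variable, with density $\rho(z):=z^+e^{-z^2/2}$. Here $z^\pm=\max\{\pm z,0\}$. The norm of $L^1(\mathbb R)$ is $\|\cdot\|_1$, and $\Rightarrow$ denotes convergence in distribution. The letters $c$ and $C$ denote positive constants that depend only on the law of $X_1$ and may change from line to line.

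\subsection{Assumptions and known results}
The following three assumptions are those of~\cite{SWZ}, and are in force throughout.

\begin{assumption}\label{ass:incr}
$\Exp X_1=0$, $\Exp X_1^2=1$, and $X_1$ has a density $f$. For some $n_0\geq1$, the density of $S_{n_0}$ is bounded.
\end{assumption}

\begin{assumption}
$g_i=o(\sqrt i)$ as $i\to\infty$, and $\Prob(\tau_g>i)>0$ for every $i$.
\end{assumption}

\begin{assumption}
$k\to\infty$ and $n-k\to\infty$ as $n\to\infty$.
\end{assumption}

For $i>n_0$, the density $f_i$ of $S_i$ has a bounded continuous version, which we use. The bridge probability is then, as usual,
\begin{equation}\label{eq:bridge}
\Prob(\tau_g>k\mid S_n=0)=\frac{\Exp\big(f_m(-S_k);\tau_g>k\big)}{f_n(0)}.
\end{equation}
We rely on three known results.

The first is the local limit theorem for densities~\cite[Chapter~VII]{Petrov}:
\begin{equation}\label{eq:llt}
\sup_{x\in\mathbb R}\big|\sqrt i\,f_i(x\sqrt i)-\phi(x)\big|\to0,\qquad i\to\infty.
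\end{equation}
In particular, $f_n(0)\sim(2\pi n)^{-1/2}$, and $f_i\le C/\sqrt i$ for $i>n_0$. We also note that
\begin{equation}\label{eq:clt}
\sup_{b\in\mathbb R}\big|\Exp(-S_i-b)^+-\Exp(\sqrt i\,Z-b)^+\big|
\le\sqrt i\int_{\mathbb R}\big|\Prob(-S_i>x\sqrt i)-\Prob(Z>x)\big|\,dx=o(\sqrt i),
\end{equation}
because the integrand tends to zero and is at most $\min\{1,x^{-2}\}$ by Chebyshev's inequality. Taking $b=0$, and noting that $\Exp S_i^->0$, we get $\Exp S_i^-\ge c\sqrt i$ for all $i\ge1$.

The second concerns the walk without the bridge condition, and is also the starting point of~\cite{SWZ}. By~\cite[Theorems~1 and~2]{DSW}, the function $L_g(i):=\Exp(S_i-g_i;\tau_g>i)$ is positive and slowly varying, and as $i\to\infty$,
\begin{equation}\label{eq:dsw}
\Prob(\tau_g>i)\sim\sqrt{\frac2\pi}\,\frac{L_g(i)}{\sqrt i},
\qquad\qquad
\frac{S_i}{\sqrt i}\Rightarrow R\quad\text{under }\Prob(\,\cdot\mid\tau_g>i).
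\end{equation}
By regular variation, $\Prob(\tau_g>j)/\Prob(\tau_g>i)\to\sqrt\lambda$ whenever $i,j\to\infty$ and $i/j\to\lambda>0$.

The third is that the ascending ladder heights of a centered walk with finite variance have a finite mean $\mu$; see~\cite[Section~XVIII.5]{Feller}. For $x>0$, let
\[
\sigma_x:=\min\{i\ge1:S_i\ge x\},\qquad V(x):=\Exp S_{\sigma_x}.
\]
Wald's identity gives $V(x)=\mu\,\Exp\nu_x$, where $\nu_x$ is the number of ladder heights needed to reach level $x$. So $V$ is finite and non-decreasing, and $V(x)\sim x$ as $x\to\infty$ by the elementary renewal theorem. Hence for every $\epsilon>0$ there is a $C_\epsilon<\infty$ with
\begin{equation}\label{eq:V}
V(x)\le(1+\epsilon)x+C_\epsilon,\qquad x>0.
\end{equation}

\section{Main results}\label{sec:main}
The next two statements are Theorems~1 and~2 of~\cite{SWZ}, the second in a slightly stronger form and with the correction explained in Remark~\ref{rem:sign}.

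\begin{theorem}\label{thm:far}
If $\limsup_{n\to\infty}k/n<1$, then
\[
\Prob(\tau_g>k\mid S_n=0)\sim\sqrt{\frac2\pi}\,L_g(k)\sqrt{\frac{n-k}{kn}}.
\]
\end{theorem}

Near the return point, the answer involves the positive continuous function
\begin{equation}\label{eq:gamma}
\gamma(y):=e^{-y^2/2}-y\int_y^\infty e^{-x^2/2}\,dx=\sqrt{2\pi}\;\Exp(Z-y)^+,\qquad y\in\mathbb R.
\end{equation}

\begin{theorem}\label{thm:near}
Let $k=n-o(n)$, and assume that
\begin{equation}\label{eq:reg}
\lim_{\epsilon\downarrow0}\,\limsup_{n\to\infty}\ \max_{(1-\epsilon)k\le i\le k}\frac{|g_i-g_k|}{\sqrt{n-k}+|g_k|}=0.
\end{equation}
Then
\begin{equation}\label{eq:unified}
\Prob(\tau_g>k\mid S_n=0)=\frac{2L_g(k)}{k}\Big(\Exp\big(\sqrt{n-k}\,Z-g_k\big)^++o\big(\sqrt{n-k}+|g_k|\big)\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:cases}
\Prob(\tau_g>k\mid S_n=0)\sim
\begin{cases}
\sqrt{\dfrac2\pi}\,L_g(k)\,\dfrac{\sqrt{n-k}}{k}
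 &\text{if } g_k=o(\sqrt{n-k}),\\[2.5ex]
\sqrt{\dfrac2\pi}\,L_g(k)\,\gamma\Big(\dfrac{g_k}{\sqrt{n-k}}\Big)\dfrac{\sqrt{n-k}}{k}
 &\text{if } |g_k|=O(\sqrt{n-k}),\\[2.5ex]
2L_g(k)\,\dfrac{|g_k|}{k}
 &\text{if } g_k/\sqrt{n-k}\to-\infty.
\end{cases}
\end{equation}
\end{theorem}

The regularity hypothesis of~\cite{SWZ} is that the maximum of $|g_i-g_k|$ over $(1-\epsilon)k\le i\le k$ is at most $\alpha(\epsilon)|g_k|$ for large $n$, where $\alpha(\epsilon)\to0$ as $\epsilon\downarrow0$. This implies~\eqref{eq:reg}. Condition~\eqref{eq:reg} also admits oscillations of size $o(\sqrt{n-k})$, and so it holds for every bounded boundary.

\begin{remark}\label{rem:sign}
In the first arXiv version of~\cite{SWZ}, the middle case is printed with $\gamma(|g_k|/\sqrt{n-k})$. This agrees with~\eqref{eq:cases} when $g_k\ge0$. When $g_k<0$ the absolute value has to be removed, and this changes the constant, since $\gamma(-y)=\gamma(y)+\sqrt{2\pi}\,y$. The signed expression is the one produced by the integral identity in Appendix~B of that paper. It is also the one that matches the third case as $g_k/\sqrt{n-k}\to-\infty$.
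\end{remark}

\begin{example}
Take $g_i=-i^a$ with $0<a<1/2$, and $k=n-\lfloor n^\beta\rfloor$ with $0<\beta<1$. The first case of~\eqref{eq:cases} applies if $\beta>2a$, and the third if $\beta<2a$. At $\beta=2a$, the middle case applies with the constant $\gamma(-1)$, which differs from $\gamma(1)$.
\end{example}

\section{Threshold away from the return point}\label{sec:far}
Here we follow~\cite{SWZ}, with weak convergence in place of Riemann sums.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
By passing to subsequences, we may assume that $k/m\to\lambda\in[0,\infty)$, so that $m/n\to1/(1+\lambda)$. By~\eqref{eq:llt} and~\eqref{eq:dsw},
\[
\sqrt m\;\Exp\big(f_m(-S_k)\mid\tau_g>k\big)=\Exp\big(\phi(S_k/\sqrt m)\mid\tau_g>k\big)+o(1)\to\Exp\,\phi(\sqrt\lambda R)=\frac1{\sqrt{2\pi}\,(1+\lambda)}.
\]
Thus~\eqref{eq:bridge} is asymptotic to $\Prob(\tau_g>k)\sqrt{m/n}$, and~\eqref{eq:dsw} gives the claim.
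\end{proof}

\section{Threshold near the return point}\label{sec:near}
We need one lemma for the part of the bridge before the cut, and one for the part after it.

\subsection{Density of the forward walk}
Let $u_j$ be the density of $S_j/\sqrt j$ conditionally on $\tau_g>j$.

\begin{lemma}\label{lem:forward}
As $j\to\infty$, we have $\eta_j:=\|u_j-\rho\|_1\to0$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, put $i=\lfloor(1-\delta)j\rfloor$, and let $w_j$ be the density of $S_j/\sqrt j$ conditionally on the larger event $\tau_g>i$. With $\kappa_j:=\Prob(\tau_g>j)/\Prob(\tau_g>i)$ we have $w_j\ge\kappa_ju_j$ almost everywhere. Therefore
\[
\|u_j-w_j\|_1\le2(1-\kappa_j)\to2\big(1-\sqrt{1-\delta}\big).
\]
The new conditioning leaves the last $j-i$ steps free. So, by~\eqref{eq:llt} and~\eqref{eq:dsw}, for every $z$,
\[
w_j(z)=\Exp\big(\sqrt j\,f_{j-i}(z\sqrt j-S_i)\mid\tau_g>i\big)\to\frac1{\sqrt\delta}\,\Exp\,\phi\Big(\frac{z-\sqrt{1-\delta}\,R}{\sqrt\delta}\Big)=:\rho_\delta(z).
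\]
The limit is the density of $\sqrt{1-\delta}\,R+\sqrt\delta\,Z$, so $\|w_j-\rho_\delta\|_1\to0$ by Scheff\'e's lemma. Hence
\[
\limsup_{j\to\infty}\eta_j\le2\big(1-\sqrt{1-\delta}\big)+\|\rho_\delta-\rho\|_1 .
\]
Since $\rho$ is bounded and continuous, $\rho_\delta(z)=(1-\delta)^{-1/2}\,\Exp\,\rho\big((z-\sqrt\delta Z)/\sqrt{1-\delta}\big)\to\rho(z)$ as $\delta\downarrow0$. By Scheff\'e's lemma again, the right-hand side above tends to zero.
\end{proof}

\subsection{Estimates for the reversed walk}
Let $Y_0$ be square integrable and independent of the walk, and set
\[
Y_i:=Y_0-S_i,\qquad T:=\min\{i\ge0:Y_i\le0\},\qquad A:=\Exp\big(V(Y_0);Y_0>0\big).
\]

\begin{lemma}\label{lem:reversed}
For all $N\ge1$,
\begin{align}
\Exp Y_0^+\le\Exp(Y_N;T>N)&\le A,\label{eq:mean}\\
\Prob(T>N)&\le CA/\sqrt N,\label{eq:surv}\\
\Exp(Y_N^2;T>N)&\le\Exp Y_0^2+1+CA\sqrt N.\label{eq:second}
\end{align}
Moreover, for $N>2n_0$, the measure $\Prob(Y_N\in dy;T>N)$ has a density bounded by $CA/N$.
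\end{lemma}

\begin{proof}
If $Y_0\le0$, then $T=0$. For the first two claims we may therefore condition on $Y_0=x>0$, so that $T=\sigma_x$. Optional stopping at $T\wedge N$ gives
\[
\Exp(Y_N;T>N)=x+\Exp(S_{\sigma_x}-x;\sigma_x\le N)\in[x,V(x)],
\]
which proves~\eqref{eq:mean}. Both $S_N^-$ and the indicator of $\{T>N\}$ are non-increasing functions of the independent variables $X_1,\dots,X_N$. By the Harris inequality~\cite{EPW}, they are non-negatively correlated. As $S_N^-\le Y_N$ on $\{T>N\}$, we get
\[
c\sqrt N\;\Prob(T>N)\le\Exp S_N^-\;\Prob(T>N)\le\Exp(S_N^-;T>N)\le V(x),
\]
which proves~\eqref{eq:surv}.

Return to a random $Y_0$. Optional stopping of the martingale $Y_i^2-i$ gives
\[
\Exp(Y_N^2;T>N)\le\Exp Y_{T\wedge N}^2=\Exp Y_0^2+\sum_{i=0}^{N-1}\Prob(T>i),
\]
so~\eqref{eq:second} follows from~\eqref{eq:surv}. Finally, dropping the constraint after time $\ell=\lfloor N/2\rfloor$ shows that the density is at most $\Prob(T>\ell)\sup f_{N-\ell}\le CA/N$.
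\end{proof}

\subsection{Proof of Theorem~\ref{thm:near}}
Since $k\sim n$, we have $s\to\infty$ and $s=o(\sqrt k)$. We cut the bridge at time $j$, where
\[
\theta:=\frac{s^2}{k}+\max_{k/2\le i\le k}\eta_i,\qquad N:=\lceil k\sqrt\theta\,\rceil,\qquad j:=k-N.
\]
By Lemma~\ref{lem:forward}, $\theta\to0$. Thus $N\to\infty$, $N=o(k)$ and $j\sim k$. For large $n$, both $s^2/N$ and $\eta_jk/N$ are at most $\sqrt\theta$, so
\begin{equation}\label{eq:choice}
s=o(\sqrt N),\qquad \eta_jk/N\to0.
\end{equation}

\medskip\noindent\emph{Step 1: freezing the boundary.}
For $b\in\mathbb R$, define
\[
J(b):=\Exp\Big(f_m(-S_k);\ \min_{j\le i\le k}S_i>b\ \Big|\ \tau_g>j\Big).
\]
Put $d:=\max_{j\le i\le k}|g_i-g_k|$. By~\eqref{eq:bridge},
\[
J(g_k+d)\le\frac{f_n(0)}{\Prob(\tau_g>j)}\,\Prob(\tau_g>k\mid S_n=0)\le J(g_k-d).
\]
Here $d=o(s)$ by~\eqref{eq:reg}, and $\Prob(\tau_g>j)/f_n(0)\sim2L_g(k)$ by~\eqref{eq:llt} and~\eqref{eq:dsw}. Since $j\sim k$ and $\Exp(\sqrt m\,Z-g_k)^+\le s$, formula~\eqref{eq:unified} will follow once we show that
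\begin{equation}\label{eq:goal}
jJ(b)=\Exp(\sqrt m\,Z-g_k)^++o(s)\qquad\text{for every sequence } b=g_k+o(s).
\end{equation}

\medskip\noindent\emph{Step 2: reversing time.}
Put $Y_i:=-S_{m+i}-b$. This is a walk as in Lemma~\ref{lem:reversed}, with increments $-X_{m+1},-X_{m+2},\dots$, and we use the notation $T$ and $A$ of that lemma. We have $\Exp Y_0^2=m+b^2=O(s^2)$, and hence $\Exp Y_0^+=O(s)$. As $s\to\infty$, the bound~\eqref{eq:V} gives $A\le\Exp Y_0^++o(s)$. In particular $A=O(s)$, and by~\eqref{eq:mean} and~\eqref{eq:clt},
\begin{equation}\label{eq:main}
\Exp(Y_N;T>N)=\Exp(-S_m-b)^++o(s)=\Exp(\sqrt m\,Z-g_k)^++o(s).
\end{equation}
By the Markov property at time $j$,
\[
J(b)=\int_{(b,\infty)^{N+1}}\frac1{\sqrt j}\,u_j\Big(\frac{y_0}{\sqrt j}\Big)\,\bigg[f_m(-y_N)\prod_{i=1}^Nf(y_i-y_{i-1})\bigg]\,dy_0\cdots dy_N.
\]
The expression in square brackets is the joint density of $(-S_m,-S_{m+1},\dots,-S_{m+N})$ at the point $(y_N,y_{N-1},\dots,y_0)$. Therefore
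\begin{equation}\label{eq:reversal}
jJ(b)=\Exp\bigg(\sqrt j\;u_j\Big(\frac{Y_N+b}{\sqrt j}\Big);\,T>N\bigg).
\end{equation}

\medskip\noindent\emph{Step 3: linearizing.}
By the density bound of Lemma~\ref{lem:reversed} and~\eqref{eq:choice}, replacing $u_j$ by $\rho$ in~\eqref{eq:reversal} causes an error of at most
\[
\frac{CA}{N}\int_{\mathbb R}\sqrt j\;\Big|(u_j-\rho)\Big(\frac{y+b}{\sqrt j}\Big)\Big|\,dy=\frac{CA\,j\eta_j}{N}=o(s).
\]
The function $\rho$ is $1$-Lipschitz on $\mathbb R$, and $|\rho(z)-z|\le z^2$ for $z\ge0$. Thus
\[
\Big|\sqrt j\;\rho\Big(\frac{y+b}{\sqrt j}\Big)-y\Big|\le|b|+\frac{y^2}{\sqrt j},\qquad y>0.
\]
Combining these two bounds with~\eqref{eq:surv} and~\eqref{eq:second}, we obtain
\begin{align*}
\big|jJ(b)-\Exp(Y_N;T>N)\big|
&\le o(s)+|b|\,\Prob(T>N)+\frac{\Exp(Y_N^2;T>N)}{\sqrt j}\\
&=o(s)+O\bigg(\frac{s^2}{\sqrt N}+\frac{s^2+s\sqrt N}{\sqrt k}\bigg)=o(s),
\end{align*}
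since $s=o(\sqrt N)$ and $N=o(k)$. Together with~\eqref{eq:main}, this proves~\eqref{eq:goal}, and hence~\eqref{eq:unified}.

\medskip
It remains to read off~\eqref{eq:cases}. By~\eqref{eq:gamma},
\[
\Exp(\sqrt m\,Z-g_k)^+=\sqrt{\frac m{2\pi}}\;\gamma\Big(\frac{g_k}{\sqrt m}\Big).
\]
If $|g_k|=O(\sqrt m)$, this is of exact order $s$, because $\gamma$ is positive and continuous. The error term in~\eqref{eq:unified} is then negligible. This gives the second case, and also the first, as $\gamma(0)=1$. If $g_k/\sqrt m\to-\infty$, then $\Exp(\sqrt m\,Z-g_k)^+=|g_k|+O(\sqrt m)$ and $s\sim|g_k|$, which gives the third case. \qed

\end{document}
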